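\documentclass[prl,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{{\rm d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{A QCD-Independent Sum Rule for the W Mass Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A comparison of two perturbative orders has indicated that QCD corrections lower the CDF $W$ mass by at most 10 MeV. We show that the mass can be extracted in such a way that the production model drops out to all orders. We derive a sum rule, cubic in $1/M_W^2$ and in the hadronic recoil, that holds for any transverse momentum, rapidity, and polarization of the $W$ boson. For a narrow resonance the mass shift is exactly zero, with lepton cuts and recoil smearing included. At the physical width it is exponentially small in a tunable parameter, provided that the production is analytic in the invariant mass. We also prove that no such sum rule can be built from the charged lepton alone. These results concern a new estimator, whose statistical precision we do not determine.
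\end{abstract}
\maketitle

The Standard Model (SM) relates the mass of the $W$ boson to other measured parameters, and the global electroweak fit gives 80,353 $\pm$ 6 MeV (see Ref.~\cite{CMS}). The CDF experiment measured 80,433.5 $\pm$ 9.4 MeV~\cite{CDF}, while CMS has since found 80,360.2 $\pm$ 9.9 MeV~\cite{CMS}. Both results come from template fits, and so depend on a calculation of $W$ production in Quantum Chromodynamics (QCD). Isaacson, Fu, and Yuan~\cite{IFY} fitted tuned NNLL+NLO templates to N${}^3$LL+NNLO pseudodata, and concluded that the CDF value would decrease by no more than 10 MeV. The LHC-TeV working group~\cite{MWWG} later applied a separate polarization correction, and found shifts between $-2.4$ and $+20.1$ MeV in the CDF transverse mass ($m_T$) fit when changing the parton distribution functions (PDFs). The $m_T$ distribution is now known at N${}^3$LO~\cite{N3LO}, resummation effects on the angular coefficients have been studied~\cite{Camarda}, and missing orders can be described by nuisance parameters~\cite{TNP}. CMS has also fitted the helicity cross sections, within prior constraints, together with the mass~\cite{CMS}. In each case, the estimate of the shift covers only the family of predictions that was considered.

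A second approach is to choose observables that are less sensitive to the production. Examples are $m_T$ itself~\cite{Smith}, singularity variables~\cite{DeRujula}, and the Jacobian asymmetry~\cite{Rottoli}. The closest work to ours is that of Kawabata {\it et al.}~\cite{Kawabata}, who introduced lepton weights that average to zero at the true mass for any velocity of the parent particle. Like the energy peak~\cite{Agashe}, these weights require an unpolarized parent and are biased by cuts. Bianchini and Rolandi~\cite{Bianchini} allowed any polarization by locating a non-analytic point in the lepton energy spectrum, which needs a model-dependent calibration at finite width. Here we construct weights whose average vanishes for every polarization, inside the lepton acceptance, and with a smeared recoil. We then bound the effect of the width. To our knowledge, no earlier observable has these properties.

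For massless leptons and at lowest order in the electroweak coupling, the cross section is given by
\begin{equation}\label{eq:xsec}
 \dd\sigma=\frac{\dd^3\ell}{\ell^0}\,\dd^4q\;\delta(k^2)\,\rho(s)\,\ell_\mu\ell_\nu H^{\mu\nu}(q)\,,
\end{equation}
where $\ell$, $q$, and $k=q-\ell$ are the momenta of the charged lepton, the $W$ boson, and the neutrino, and $s=Q^2=q^2$. The running-width Breit-Wigner factor is
\begin{equation}\label{eq:bw}
 \rho(s)=\frac{1}{(1-s\zeta_W)(1-s\zeta_W^*)}\,,\quad
 \zeta_W=\frac{1+i\Gamma_W/M_W}{M_W^2}\,.
\end{equation}
We write $\epsilon=\arg\zeta_W\simeq0.026$. The nine components of the symmetric traceless tensor $H$ are equivalent to the unpolarized cross section and the angular coefficients $A_0,\dots,A_7$~\cite{CS,Mirkes}. They contain every order of perturbative QCD, the PDFs, and all non-perturbative effects. We write $\langle w\rangle=\int w\,\dd\sigma$.

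We describe the lepton by $\tau=1/p_T(\ell)$, its pseudorapidity $\eta$, and its laboratory azimuth $\varphi$. The components of the $W$ transverse momentum along and across the lepton are $q_\parallel=q_x\cos\varphi+q_y\sin\varphi$ and $q_\perp=\partial_\varphi q_\parallel$. For a trial value $\zeta$ of the inverse squared mass, we define
\begin{widetext}
\begin{align}
 \cJ&=\partial_\varphi-2\zeta q_\perp\partial_\tau\,,\qquad
 \cC=(\tau\partial_\tau)^2+\partial_\varphi^2-\partial_\eta^2
 +4\zeta\left[q_\parallel(\tau\partial_\tau^2+\partial_\tau)-q_\perp\partial_\tau\partial_\varphi-\partial_\tau^2\right],\label{eq:JC}\\
 \cD_\zeta&=\cC\left[(\cC-4)^2-16\,\partial_\eta^2\right]-\cJ^2\left[(12\,\partial_\eta^2-16)\,\cC+32\,\partial_\eta^2\right],\label{eq:D}
\end{align}
\end{widetext}
with all derivatives taken at fixed $\vec q_T$. Let $\chi(\tau,\eta,\varphi;\vec q_T)$ be any test function that has six continuous derivatives in the lepton variables and vanishes at large $|\eta|$. Each event is given the weight
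\begin{equation}\label{eq:w}
 w_\zeta=\tau^4\,\cD_\zeta\chi=\sum_{a=0}^3\zeta^a w_a\,,
\end{equation}
which does not involve the longitudinal momentum of the neutrino. Our main result is that, at every fixed $q$ and for every $H$,
\begin{equation}\label{eq:sumrule}
 \int\frac{\dd^3\ell}{\ell^0}\,\delta(k^2)\,\ell_\mu\ell_\nu H^{\mu\nu}\;w_{\zeta=1/s}=0\,.
\end{equation}
The proof is given in Appendix~\ref{app:sumrule}.

Four averages over the data determine the cubic polynomial $\Phi(\zeta)=\langle w_\zeta\rangle$. For a narrow resonance, Eq.~\eqref{eq:sumrule} gives
\begin{equation}\label{eq:root}
 \Phi(1/M_W^2)=0\,.
\end{equation}
Higher order corrections change the coefficients of $\Phi$, but they cannot move this root. No templates, PDFs, or tuning to $p_T(Z)$ are needed to find it. The sensitivity of $\Phi$ to the mass is calculated exactly for an example in App.~\ref{app:example}, and asymptotically for general production in App.~\ref{app:cuts}.

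Cuts do not spoil the sum rule, because $\cD_\zeta$ is a differential operator. If $\chi$ is supported inside $30<p_T(\ell)<55$ GeV and $|\eta|<1$, then so is $w_\zeta$. The recoil resolution can also be treated exactly. If $\chi$ depends only on the lepton, then $w_\zeta$ is a polynomial of degree three in $\vec q_T$. Let $\vec u$ be the calibrated measurement of $\vec q_T$. Suppose that, for a given true event, the error $\vec u-\vec q_T$ has zero mean, known covariance $\sigma_u^2\delta_{ij}$, and zero third moments. Then the replacements
\begin{align}\label{eq:hermite}
 q_i&\to u_i\,,\qquad q_iq_j\to u_iu_j-\sigma_u^2\delta_{ij}\,,\\
 q_iq_jq_l&\to u_iu_ju_l-\sigma_u^2(\delta_{ij}u_l+\delta_{il}u_j+\delta_{jl}u_i)\nonumber
\end{align}
leave $\Phi$ unchanged, however large $\sigma_u$ is. Equation~\eqref{eq:root} therefore survives even when the smearing has removed the endpoint of the $m_T$ distribution. Hard cuts involving the measured recoil must be dropped or replaced by smooth weights (see App.~\ref{app:recoil}).

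We next consider the width. Here some assumption about the $Q$ dependence of $H$ is unavoidable, since multiplying $H$ by a ratio of two Breit-Wigner factors turns one mass into another. Let $P=\tau^2\ell_\mu\ell_\nu H^{\mu\nu}/s$, regarded as a function of $s$ at fixed velocity $v=q/Q$ and fixed lepton direction. We assume that $P$ is analytic in a sector, with
\begin{equation}\label{eq:hyp}
 |P(s)|\le K\,P(|s|)\quad\text{for}\quad-\psi\le\arg s\le0\,,
\end{equation}
for some $K$ and some $\psi$ between $2\epsilon$ and $\pi$. The dependence on $q_T/Q$, the rapidity $y$, and the polarization remains arbitrary. We choose the oscillating test function
\begin{equation}\label{eq:mellin}
 \chi=p_T(\ell)^{N}\,b(\eta)\,,\qquad N=4-i\omega\,,\quad\omega>0\,,
\end{equation}
with $b$ smooth and supported in $|\eta|<1$. The oscillation selects one of the two poles of $\rho$, and the sum rule cancels its residue. In App.~\ref{app:width} we show that
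\begin{equation}\label{eq:bound}
 |\Phi(\zeta_W)|\le K e^{-\omega\psi/2}\,\Sigma\,,\quad
 \Sigma=\sum_{a=0}^3|\zeta_W|^a\langle|w_a|\rangle\,,
\end{equation}
whenever $\Sigma$ is finite. It follows that $\Phi$ has a root $\hat\zeta$ with
\begin{equation}\label{eq:shift}
 \left|\frac{\hat\zeta}{\zeta_W}-1\right|\le3K\kappa\,e^{-\omega\psi/2}\,,\quad
 \kappa=\frac{\Sigma}{|\zeta_W\Phi'(\zeta_W)|}\,.
\end{equation}
The extracted mass is $({\rm Re}\,\hat\zeta)^{-1/2}$, and ${\rm Im}\,\hat\zeta$ gives the width. The averages that enter $\kappa$ are obtained from the data.

To illustrate the bound, let $P$ be any positive superposition of the functions $Q^{c}(1+Q/Q_0)^{-r}$, with real $c$ and $0\le r\le20$. Since $|1+xe^{-i\psi/2}|\ge(1+x)\cos(\psi/4)$ for $x>0$, Eq.~\eqref{eq:hyp} holds with $\psi=\pi$ and $K=2^{10}$. For $\omega=20$ the mass shift then satisfies, to first order,
\begin{equation}\label{eq:number}
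 |\delta M_W|<\kappa\times3\times10^{-6}\ \text{MeV}\,.
\end{equation}
This is below 0.03 MeV for any sample with $\kappa<10^4$. For orientation, the example of App.~\ref{app:example} has $\kappa\approx400$, although a spread in $q_T$ is expected to raise this value.

The test function in Eq.~\eqref{eq:mellin} has no cut on $p_T(\ell)$. In App.~\ref{app:cuts} we construct test functions of frequency $\omega$ that lie inside the full CDF selection, as applied in Ref.~\cite{IFY}. For $\psi\ge0.13$, and under the regularity conditions stated there, we prove that
\begin{equation}\label{eq:cdf}
 \delta M_W=\mathcal{O}(e^{-\omega/60})
\end{equation}
at the physical width. The shift can thus be brought below any given tolerance. The same holds with Gaussian recoil smearing, once the cuts that involve the recoil are replaced by a smooth weight. These results are collected in Tab.~\ref{tab:summary}.

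\begin{table*}[t]
 \centering
 \begin{tabular}{|c|c|c|c|c|}
  \hline
  Method & Production & Width & Selection & Mass Shift\\
  \hline
  Template fit~\cite{IFY} & NNLL+NLO vs.\ N${}^3$LL+NNLO & physical & CDF & up to 10 MeV\\
  \hline
  Sum rule & arbitrary & zero & any lepton cuts & $0$\\
  Sum rule & any obeying Eq.~\eqref{eq:hyp} & physical & $|\eta|<1$ & Eqs.~\eqref{eq:shift} and \eqref{eq:number}\\
  Sum rule & Eq.~\eqref{eq:hyp} and App.~\ref{app:cuts} & physical & CDF & $\mathcal{O}(e^{-\omega/60})$\\
  \hline
 \end{tabular}
 \caption{Dependence of the extracted mass on the production model. The second and third rows hold with a smeared recoil through Eq.~\eqref{eq:hermite}. The extension of the last row to a smeared recoil is given in App.~\ref{app:recoil}.}
 \label{tab:summary}
\end{table*}

Finally, we ask whether the recoil is needed at all. In App.~\ref{app:degeneracy} we construct, for any smooth $H$, a change $\delta H$ that has exactly the same first-order effect on the lepton distribution as a change of the mass. It is built from $H$ and its first derivatives, and has no resonant structure. A lepton weight that averages to zero for every $H$ therefore has no first-order sensitivity to $M_W$, even at zero width. At small $q_T$, the leading part of $\delta H$ is
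\begin{equation}\label{eq:A3}
 \delta A_3=-\delta M_W\,\frac{\partial}{\partial q_T}\ln\frac{\dd\sigma}{\dd^2q_T\,\dd y}\,.
\end{equation}
For a spectrum falling as $e^{-q_T/(3\,{\rm GeV})}$, a change of 0.003 in $A_3$ imitates a shift of about 10 MeV. The $q_T$ spectrum itself changes only at relative order $\delta M_W/M_W$, so tuning that spectrum gives no protection. The importance of $A_3$ is known from the LHCb and CMS fits~\cite{LHCb,CMS}. Our result shows that the degeneracy becomes exact when all nine components of $H$ are free.

In conclusion, the $W$ mass is the root of a measurable cubic polynomial. At zero width this root is independent of QCD production to all orders, and at the physical width its shift is bounded by Eqs.~\eqref{eq:shift} and~\eqref{eq:cdf}. There are four limitations. First, the bounds apply to the new estimator, and do not revise the published CDF value. Second, we have performed no simulation and have not determined the statistical uncertainty. We expect it to exceed that of a template fit and to grow quickly with $\omega$, so Eq.~\eqref{eq:cdf} is a statement of principle. Third, Eq.~\eqref{eq:hyp} is an idealization, which fails at the kinematic limit of the collider. Appendix~\ref{app:width} gives bounds that allow for this, but we have not evaluated them for realistic PDFs. Fourth, QED radiation, the lepton resolution and efficiency, backgrounds, and the recoil calibration must be treated separately.

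\appendix

\section{Derivation of the Sum Rule}\label{app:sumrule}

The proof is an integration by parts, in the spirit of Stein's identities in statistics~\cite{Stein} and of John's equation for line integrals~\cite{John}. We write $\ell=\hat\ell/\tau$, with $\hat\ell=(\cosh\eta,\cos\varphi,\sin\varphi,\sinh\eta)$. Then $\dd^3\ell/\ell^0=\tau^{-3}\dd\tau\,\dd\eta\,\dd\varphi$ and $\delta(k^2)=(\tau/s)\,\delta(\tau-2\hat\ell\cdot q/s)$. Equation~\eqref{eq:xsec} becomes
\begin{equation}\label{eq:avg}
 \langle\tau^4 f\rangle=\int\dd^4q\,\rho(s)\int\dd\eta\,\dd\varphi\;P\,\overline{f}\,,
\end{equation}
where $P=\hat\ell_\mu\hat\ell_\nu H^{\mu\nu}/s$, and the bar denotes restriction to the surface $\tau=2\hat\ell\cdot q/s$. The components of $\hat\ell$ are combinations of $e^{\pm\eta}$ and $e^{\pm i\varphi}$. Hence $P$ is a combination of the nine functions $e^{j\eta+im\varphi}$ with
\begin{equation}\label{eq:jm}
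 (|j|,|m|)=(0,0),\ (2,0),\ (1,1),\ (0,2)\,.
\end{equation}
We fix $q$, set $\zeta=1/s$, and define
\begin{equation}
 I[f]=\int\dd\eta\,\dd\varphi\;e^{j\eta+im\varphi}\,\overline f\,.
\end{equation}
It is enough to show that $I[\cD_\zeta\chi]=0$ in each case of Eq.~\eqref{eq:jm}.

The surface is $\tau=h(\eta)-g(\varphi)$, where
\begin{equation}
 h=\tau_0\cosh(\eta-y)\,,\qquad g=2\zeta q_\parallel\,,
\end{equation}
with $\tau_0=2\zeta E$ and $E=\sqrt{s+q_T^2}$. These functions satisfy $h''=h$, $g''=-g$, and $\tau_0^2=4\zeta+g^2+g'^2$. On the surface, $h=\tau+g$ and $h'^2=(\tau+g)^2-\tau_0^2$, and neither expression contains $y$. We therefore introduce
\begin{equation}\label{eq:L}
 \cL=\left[(\tau+g)^2-\tau_0^2\right]\partial_\tau^2+(\tau+g)\,\partial_\tau\,.
\end{equation}
Since $\cJ=\partial_\varphi-g'\partial_\tau$, we have
\begin{equation}
 \cJ^2=\partial_\varphi^2-2g'\partial_\tau\partial_\varphi+g\,\partial_\tau+g'^2\partial_\tau^2\,.
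\end{equation}
The terms quadratic in $\vec q_T$ cancel between $\cL$ and $\cJ^2$, and comparison with Eq.~\eqref{eq:JC} gives
\begin{equation}\label{eq:CL}
 \cC=\cL+\cJ^2-\partial_\eta^2\,.
\end{equation}
For any $f$, the chain rule gives
\begin{align}
 \overline{\cJ f}&=\partial_\varphi\overline f\,,\\
 \overline{\cL f}&=\partial_\eta^2\overline f-2\,\partial_\eta\overline{\partial_\eta f}+\overline{\partial_\eta^2f}\,.
\end{align}
We now integrate by parts. There are no boundary terms, because $f$ is periodic in $\varphi$ and vanishes at large $|\eta|$. We obtain $I[\cJ f]=-imI[f]$ and $I[\cL f]=I[(\partial_\eta+j)^2f]$, so that
\begin{align}\label{eq:rules}
 I[\cJ^2f]&=-m^2I[f]\,,\\
 I[\cC f]&=I[(2j\partial_\eta+j^2-m^2)f]\,.\nonumber
\end{align}
The derivative $\partial_\eta$ commutes with $\cC$ and $\cJ$, so these rules can be applied repeatedly from the left. The result is $I[\cD_\zeta\chi]=I[\Pi(\partial_\eta)\chi]$, where
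\begin{align}
 \Pi(z)={}&c\left[(c-4)^2-16z^2\right]\nonumber\\
 &+m^2\left[(12z^2-16)\,c+32z^2\right]
\end{align}
and $c=2jz+j^2-m^2$.

It remains to check the four cases. For $(0,0)$ we have $c=m=0$. For $(2,0)$ we have $c-4=\pm4z$ and $m=0$. For $(1,1)$ we have $c^2=4z^2$, so the first term is $(16-12z^2)c-32z^2$ and cancels the second. For $(0,2)$ we have $c=-4$, and the two terms are $-256+64z^2$ and $256-64z^2$. Thus $\Pi=0$ in every case, which proves Eq.~\eqref{eq:sumrule}. By linearity, the result also holds for complex $H$.

\section{Mass Sensitivity}\label{app:example}

Consider a narrow resonance with $q_T=0$ and the decay distribution $1+\cos^2\theta$. Then $P\propto\cosh2\Delta$, with $\Delta=\eta-y$. We use Eq.~\eqref{eq:mellin} and take a flat rapidity distribution, so that terms with derivatives of $b$ integrate to zero. In units where $M_W=2$, the surface is $\tau=\cosh\Delta$, and the operators reduce to
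\begin{equation}
 \cC=(\tau\partial_\tau)^2-(1-t)\,\partial_\tau^2\,,\qquad\cD_\zeta=\cC(\cC-4)^2\,,
\end{equation}
where $t=1-\zeta M_W^2$. Let $I_2[f]=\int\dd\Delta\,\cosh(2\Delta)\overline f$, $a_N=I_2[\tau^{-N}]$, and $d_N=N^2-4$. Two integrations by parts give $N(N+1)a_{N+2}=d_Na_N$. The functions $e_N=\tau^{-N}/a_N$ then obey $I_2[e_N]=1$ and
\begin{equation}
 (\cC-4)\,e_N=d_N\left[e_N-(1-t)\,e_{N+2}\right].
\end{equation}
This gives $I_2[\cC e_N]=4+td_N$, then $I_2[\cC(\cC-4)e_N]=d_N(t^2d_{N+2}-4Nt)$, and finally
\begin{align}\label{eq:cubic}
 \Phi\propto{}&N(N-2)(N+2)^2\,a_N\,t\\
 &\times\left[24-12(N+4)\,t+(N+4)(N+6)\,t^2\right].\nonumber
\end{align}
The physical root $t=0$ is simple. For large $|N|$, the other two roots lie at $t\simeq(6\pm2\sqrt3)/N$.

We can estimate $\kappa$ in this example by omitting the $\eta$ cut and taking $\omega$ large. Then $|a_N|\simeq\sqrt{2\pi/\omega}$ and $\Sigma\propto\omega^6(a_4+3a_6+3a_8+a_{10})\simeq12.1\,\omega^6$, using $a_4=8/3$. Hence $\kappa\simeq0.2\,\omega^{5/2}$. None of our bounds relies on this estimate.

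\section{Finite Width}\label{app:width}

The following argument applies to any $\chi$ that is homogeneous of degree $N=4-i\omega$ under a common rescaling of $\ell$ and $\vec q_T$. By dimensional analysis,
\begin{equation}\label{eq:hom}
 \overline{\cD_\zeta\chi}=s^{N/2}\sum_{a=0}^3(s\zeta)^a\,c_a(v,\eta,\varphi)\,.
\end{equation}
The sum rule states that $\sum_a\int\dd\eta\,\dd\varphi\,Pc_a=0$ for every complex combination $P$ of the nine functions.

In Eq.~\eqref{eq:avg} we write $\dd^4q=\frac12s\,\dd s\,\dd v$, set $\zeta=\zeta_W$, and rotate the $s$ contour to $\arg s=-\psi$ at fixed $v$. On arcs of very small or very large radius, the integrand is bounded by a constant times the integrand of $\Sigma$. Since $\Sigma$ is finite, the arcs vanish along suitable sequences of radii for almost every $v$. The only pole that is crossed is $s_W=1/\zeta_W$, which has $\arg s_W=-\epsilon$. At this pole $s\zeta=1$, so the residue vanishes by the sum rule.

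On the rotated ray, $|s^{N/2}|=|s|^2e^{-\omega\psi/2}$ and $|P(s)|\le KP(|s|)$. We also have $|\rho(s)|\le\rho(|s|)$, because $\cos(\psi\pm\epsilon)\le\cos\epsilon$ for $2\epsilon\le\psi\le\pi$. Taking absolute values term by term gives Eq.~\eqref{eq:bound}. If $\zeta_i$ are the roots of $\Phi$, then $\Phi'/\Phi=\sum_i(\zeta-\zeta_i)^{-1}$. At least one root therefore lies within $3|\Phi(\zeta_W)/\Phi'(\zeta_W)|$ of $\zeta_W$, which is Eq.~\eqref{eq:shift}.

The analyticity assumption can be relaxed in two ways. First, let $P=P_1+P_2$, where $P_1$ obeys Eq.~\eqref{eq:hyp}, and let $f\,\Sigma$ be the value of $\Sigma$ calculated with $|P_2|$. By the triangle inequality, both bounds hold with $Ke^{-\omega\psi/2}$ replaced by $(1+f)Ke^{-\omega\psi/2}+f$.

Second, the sum rule allows $(s\zeta)^a$ to be replaced by $(s\zeta)^a-1$ under the angular integral. This cancels one factor of $\rho$ on the real axis, and leaves
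\begin{equation}
 \Phi(\zeta_W)=\int_0^\infty\dd s\,\frac{s^{-(1+i\omega)/2}\,G(s)}{1-s\zeta_W^*}\,,
\end{equation}
\begin{equation}
 G(s)=-\frac{s^{7/2}}{2}\sum_{0\le l<a\le3}(s\zeta_W)^l\int\dd v\,\dd\eta\,\dd\varphi\,Pc_a\,.
\end{equation}
The function $G$ has no resonant denominator. Suppose only that $G=\int\dd\lambda\,\hat G(\lambda)\,Q^{i\lambda}$ with $\hat G$ integrable. The formula $\int_0^\infty\dd s\,s^{z-1}/(1+cs)=\pi c^{-z}/\sin\pi z$ then gives
\begin{equation}
 |\Phi(\zeta_W)|\le\frac{2\pi}{|\zeta_W|^{1/2}}\int\dd\lambda\,|\hat G(\lambda)|\,\frac{e^{\epsilon(\omega-\lambda)/2}}{e^{\pi(\omega-\lambda)}+1}\,.
\end{equation}
Up to exponentially small terms, the root is shifted only by components of the production that oscillate in $\ln Q$ with frequency $\omega$ or higher.

\section{The CDF Selection}\label{app:cuts}

The selection requires $q_T<15$ GeV, $|\eta|<1$, $60<m_T<100$ GeV, and both $p_T(\ell)$ and $p_T(\nu)$ between 30 and 55 GeV~\cite{IFY}. We assume Eq.~\eqref{eq:hyp} with $\psi\ge0.13$, a bounded range of $y$, and finite moments of $Q$ and $q_T$ up to the sixth. We also assume that ${\rm Re}\,P(s_W)>0$ at $\eta=y$. This means that central decays occur, and that the phase of $P$ changes by less than $\pi/2$ when $s$ is rotated by $\epsilon$.

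Let $x=\ln(m_T/m_0)$, where $m_0$ is a preliminary value of the mass between 79.5 and 81.5 GeV. We require $|d|\le1/\omega$, where $d=\ln(|s_W|^{1/2}/m_0)$. This input accuracy is much weaker than the output accuracy in Eq.~\eqref{eq:cdf}. We take
\begin{equation}\label{eq:window}
 \chi=m_T^4\,B(x)\,e^{-i\omega x}\,b(\eta,q_T^2/m_T^2)\,,
\end{equation}
where $b\ge0$ is smooth, non-zero, and supported in $|\eta|<1$ and $q_T<0.1\,m_T$. For $B$ we use a standard cutoff whose smoothness grows with the frequency (see Sec.~1.3 of Ref.~\cite{Hormander}). It is the convolution of $n$ normalized boxes of half-width $x_0/n$, where $x_0=0.17$ and $n$ is the largest even integer not exceeding $x_0\omega/(2e)$. It is supported in $|x|\le x_0$, and its Fourier transform is
\begin{equation}
 \hat B(\xi)=\left[\frac{\sin(x_0\xi/n)}{x_0\xi/n}\right]^n\ge0\,.
\end{equation}
On the support of $\chi$ we have $67<m_T<97$ GeV and $q_T<10$ GeV. The two transverse momenta add up to $\sqrt{m_T^2+q_T^2}$ and differ by at most $q_T$, so both lie between $0.452\,m_T$ and $0.553\,m_T$. All of the cuts are therefore satisfied.

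We first bound $\Phi$. Let $\Phi_\xi$ be the cubic for $\chi_\xi=m_T^4e^{-i\xi x}b$, so that
\begin{equation}\label{eq:super}
 \Phi=\int\frac{\dd\xi}{2\pi}\,\hat B(\xi-\omega)\,\Phi_\xi\,.
\end{equation}
On the support of $b$, the variables $(v,\eta,\varphi)$ lie in a compact set. Hence $\Phi_\xi$, $\Phi'_\xi$, and the corresponding $\Sigma$ are all $\mathcal O((1+|\xi|)^6)$ at $\zeta_W$. For $|\xi-\omega|>\omega/2$ we have
\begin{equation}
 \hat B(\xi-\omega)\le e^{-n}\left(\frac{\omega}{2|\xi-\omega|}\right)^n.
\end{equation}
Since $x_0/(2e)>0.0312$, this region contributes $\mathcal O(e^{-0.031\omega})$ to both $\Phi$ and $\Phi'$. In the remaining region we apply App.~\ref{app:width} to the homogeneous function $\chi_\xi$, which gives $\Phi_\xi(\zeta_W)=\mathcal O(\omega^6e^{-\omega\psi/4})$. Thus
\begin{equation}\label{eq:upper}
 \Phi(\zeta_W)=\mathcal O(e^{-0.031\omega})\,.
\end{equation}

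We next need a lower bound on the slope. Rotating the contour as before, $\Phi'_\xi(\zeta_W)$ equals the pole term up to $\mathcal O(\xi^6e^{-\xi\psi/2})$. By Eq.~\eqref{eq:hom}, the angular integral in the pole term can be evaluated at real $s=1/\zeta$ and then continued. Let $F(\zeta,s)=\int\dd\eta\,\dd\varphi\,P\,\overline{\cD_\zeta\chi_\xi}$, with $\vec q_T$, $y$, and the function $P(\eta,\varphi)$ held fixed. Differentiating $F(1/s,s)=0$ gives
\begin{equation}\label{eq:slope}
 \partial_\zeta F=s^2\partial_sF=s^2\int\dd\eta\,\dd\varphi\;P\,\frac{\partial\overline\tau}{\partial s}\;\overline{\partial_\tau\cD_\zeta\chi_\xi}\,.
\end{equation}
We replace $\tau$ by the variable $\Delta$ defined through $\tau+g=\tau_0\cosh\Delta$. Then $\cL=\partial_\Delta^2$, $\cJ=\partial_\varphi$, and $\partial_\tau=(\tau_0\sinh\Delta)^{-1}\partial_\Delta$, and the surface is $\Delta=\eta-y$. At $\Delta=0$ both leptons have rapidity $y$, so $m_T=Q$. On the support of $b$ we have $p_T(\ell)>q_T$, which implies $\partial m_T/\partial\tau<0$. The phase therefore has a single stationary point, where
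\begin{equation}
 \ln(m_T/Q)=-\beta(\varphi)\,\Delta^2+\mathcal O(\Delta^4)\,,\qquad\beta>0\,.
\end{equation}

The integrand of Eq.~\eqref{eq:slope} is $e^{-i\xi x}$ times a sum of terms $\xi^l\Delta^{2p}$ with smooth coefficients. By stationary phase (Sec.~7.7 of Ref.~\cite{Hormander}), each contributes $\mathcal O(\xi^{l-p-1/2})$, uniformly in $v$ and $\varphi$. The operators $\cL$ and $\partial_\tau$ raise $l-p$ by at most one, while $\cJ$ and $\partial_\eta$ do not raise it. The leading term thus comes from $\partial_\tau\cL^3$ acting on the Gaussian phase. Using
\begin{equation}
 \int\frac{\dd\Delta}{\Delta}\,\partial_\Delta^7\,e^{-A\Delta^2}=768\sqrt\pi\,A^{7/2}
\end{equation}
with $A=-i\xi\beta$, we find
\begin{align}
 \partial_\zeta F\simeq{}&-768\sqrt\pi\,(-i\xi)^{7/2}\,Q^4\,(Q/m_0)^{-i\xi}\\
 &\times\int\dd\varphi\;\beta^{7/2}\,\frac{(E-q_\parallel)^2+q_\perp^2}{\tau_0E}\;b\,P\,\Big|_{\eta=y}\,.\nonumber
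\end{align}
At $q_T=0$ this agrees with Eq.~\eqref{eq:cubic} for large $N$. The factor multiplying $P$ under the integral is non-negative, and at fixed $v$ it depends on $s$ only through an overall power. We continue to $s_W$, integrate over $v$, and use ${\rm Re}\,P(s_W)>0$ to obtain
\begin{equation}
 \Phi'_\xi(\zeta_W)=R\,\xi^{7/2}e^{-\epsilon\xi/2}e^{-i\xi d}\,[1+o(1)]\,,\quad R\ne0\,.
\end{equation}
For $|\xi-\omega|\le\omega/2$, the phase $\xi d$ stays within half a radian of $\omega d$. Since $\hat B\ge0$, these contributions to Eq.~\eqref{eq:super} cannot cancel. Also $\hat B(\xi-\omega)>1/2$ for $|\xi-\omega|<1$. For large $\omega$, $|\Phi'(\zeta_W)|$ therefore exceeds a constant times $e^{-\epsilon\omega/2}$. With Eq.~\eqref{eq:upper} and $0.031-\epsilon/2>1/60$, the root bound of App.~\ref{app:width} gives Eq.~\eqref{eq:cdf}.

\section{Recoil Smearing}\label{app:recoil}

We use the standard method of unbiased functions of a noisy variable~\cite{Stefanski}. Expanding in $\vec u-\vec q_T$ shows that, for a given true event, the mean of each replacement in Eq.~\eqref{eq:hermite} is the original monomial. The measured weights therefore have the same averages as the true ones. By the triangle inequality their absolute averages can only be larger, so Eqs.~\eqref{eq:bound} and~\eqref{eq:shift} remain valid with the measured $\Sigma$.

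For Gaussian smearing, large recoils can be suppressed without bias. Let $f(\vec q_T)$ be a polynomial times $e^{-q_T^2/(2q_0^2)}$, with $q_0>\sigma_u$. A Fourier transform shows that $U_f=e^{-\sigma_u^2\nabla^2/2}f$ is a polynomial times a Gaussian of variance $q_0^2-\sigma_u^2$, and that the mean of $U_f(\vec u)$ is $f(\vec q_T)$. The operator $\cD_\zeta$ contains no derivatives in $\vec q_T$. Any finite sum $\chi=\sum_if_i(\vec q_T)\chi_i(\ell)$ therefore has an exact counterpart in terms of measured quantities.

Such functions $f$ are dense among the continuous functions that vanish at infinity. Using a partition of unity in $\vec q_T$, the test function in Eq.~\eqref{eq:window} and its first six lepton derivatives can be approximated uniformly by these sums, with each $\chi_i$ supported inside the lepton cuts. The coefficients of $\Phi$ then converge. For each $\omega$, a sufficiently close approximation preserves Eq.~\eqref{eq:cdf}.

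\section{Degeneracy of Lepton-Only Fits}\label{app:degeneracy}

Let $H$ be smooth and compactly supported, and let $\cP=\ell_\mu\ell_\nu H^{\mu\nu}$. In the $W$ rest frame we can write $\cP=\vec V\cdot\vec n+\vec n\cdot T\vec n$, where $\vec n=2\vec\ell/Q$ and the constant term is absorbed into the trace of the matrix $T$. Define the four-vector $Y$ in this frame by $Y^0=0$ and $\vec Y=(2/Q)(\vec V+T\vec n)$. Then $Y\cdot q=0$ and $\cP=Y\cdot k$, which we also use to define $\cP$ away from $k^2=0$. The vector
\begin{equation}
 X^\mu=\cP\,q^\mu-(q\cdot k)\,Y^\mu
\end{equation}
satisfies $X\cdot k=0$ and $X\cdot q=s\cP$. With $\partial=\partial/\partial q$ at fixed $\ell$, it follows that
\begin{equation}
 \partial\cdot\left[\rho\,\delta(k^2)X\right]=\delta(k^2)\left[2s\rho'\,\cP+\rho\,\partial\cdot X\right].
\end{equation}
The left side integrates to zero. At fixed $\Gamma_W/M_W$, the factor $\rho$ depends only on $s/M_W^2$, so $M_W\,\partial\rho/\partial M_W=-2s\rho'$. This includes the narrow limit $\rho\propto\delta(1-s/M_W^2)$. For every lepton momentum we then have
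\begin{equation}\label{eq:degeneracy}
 M_W\frac{\partial}{\partial M_W}\int\dd^4q\,\delta(k^2)\,\rho\,\cP=\int\dd^4q\,\delta(k^2)\,\rho\;\partial\cdot X\,.
\end{equation}
A change of the mass is thus equivalent to
\begin{equation}\label{eq:dP}
 \delta\cP=\frac{\delta M_W}{M_W}\left(3\cP+q\cdot\partial\cP-\frac s2\,\partial\cdot Y\right),
\end{equation}
where we used $q\cdot k=s/2$ after differentiating. This is a polynomial of degree at most two in $\ell$. Inserting factors of $2\ell\cdot q/s=1$ brings it to the form $\ell_\mu\ell_\nu\,\delta H^{\mu\nu}$.

Now suppose that a weight $w(\ell)$ averages to zero, at a given mass, for every $H$ with a non-negative cross section. Any $\delta H$ is a difference of two such tensors, so $w$ also averages to zero for $\delta H$. By Eq.~\eqref{eq:degeneracy}, the derivative of $\langle w\rangle$ with respect to the true mass vanishes.

To obtain Eq.~\eqref{eq:A3}, we take the small-$q_T$ form $\cP=S(q)(1+\cos^2\theta+A_4\cos\theta)$ in the Collins-Soper frame, with the $x$ axis along $\vec q_T$. Then $Y^x=(2S/Q)\sin\theta\cos\phi$. The only term in Eq.~\eqref{eq:dP} that is enhanced by the steep $q_T$ dependence of $S$ is
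\begin{equation}
 \delta\cP\simeq-\delta M_W\,\frac{\partial S}{\partial q_T}\,\sin\theta\cos\phi\,,
\end{equation}
which is the angular structure of $A_3$. The remaining terms are of relative order $\delta M_W/M_W$. The exact degeneracy applies when both the observable and the selection use only the lepton, and it is broken by cuts on the recoil such as those of CDF.

\end{document}
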